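\documentclass[10pt,a4paper]{amsart}
\usepackage[left=3.2cm,right=3.2cm]{geometry}
\usepackage{amssymb,esint}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\V}{\mathcal{V}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Cy}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dive}{\operatorname{div}_\eps}
\renewcommand{\d}{\,\mathrm{d}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Justification of the shallow ice approximation]{Justification of the shallow ice approximation\\ with moving margins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the shallow ice equation from the Stokes equations with Glen's flow law in the limit of vanishing aspect ratio. The result holds on every time interval, for every flow exponent and every Lipschitz bed, and the ice may have moving margins. For ice surrounded by viscous air which escapes when compressed, we construct global weak solutions with a sharp interface and prove that all such solutions converge. For the classical free surface problem with accumulation and ablation we prove convergence of every family of Lipschitz solutions whose slopes do not grow too fast. In both cases the shape, the pressure, the stress and the strain rate converge strongly.
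\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article gives a rigorous derivation of the doubly nonlinear equation
\begin{align}\label{SIA}
\partial_t u-\tfrac1{p+1}\nabla\cdot\big((u-z)^{p+1}|\nabla u|^{p-2}\nabla u\big)=f
\quad\text{in }\Omega_T:=\Omega\times(0,T)
\end{align}
from the equations of slow viscous flow. Here $p>1$, the function $z$ is the elevation of the bed, $u\ge z$ is the elevation of the surface, and $f$ accounts for snowfall and melting. We work on the torus $\Omega=\R^n/\mathbb Z^n$ with $n\ge1$.

Up to the unit of time, \eqref{SIA} is the diffusive shallow medium equation of \cite{SV,BDV} with thickness exponent $\alpha=p+1$. For $p=4$ it is the shallow ice approximation, the basic model for the evolution of grounded ice sheets. For $p=2$ it is the equation of viscous gravity currents \cite{Hup}. The equation itself has been studied extensively. We refer to \cite{Ca,JB,PT} for the obstacle problem caused by melting and to \cite{SV} for H\"older continuity. B\"ogelein, Dietrich and Vestberg \cite{BDV} proved the existence of weak solutions over a general bed, and we use their formulation.

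All these works take \eqref{SIA} as given. Physically, ice obeys the Stokes equations with a power law, Glen's law, in a domain with a free boundary. Equation \eqref{SIA} is obtained from this system by a formal expansion in the ratio $\eps$ of thickness to length \cite{FL,Hut}. The expansion is not uniform. It fails in a layer below the surface, where the viscosity becomes infinite \cite{SH}. It also fails at an advancing margin, where the slope of the solution of \eqref{SIA} is infinite \cite{Hal}, although the derivation assumes small slopes. The validity of the approximation has therefore been examined numerically, see for example \cite{LM,AKL}.

The rigorous thin-layer limits closest to our problem concern linear flow laws. G\"unther and Prokert \cite{GP} treat smooth Newtonian Stokes films of positive thickness driven by surface tension, and Bocchi and Gancedo \cite{BG} treat the Muskat problem. Giacomelli and Otto \cite{GO} and Kn\"upfer and Masmoudi \cite{KM} allow contact points, for planar Darcy flow with surface tension. We know of no convergence theorem for the evolution of ice under Glen's law. For gravity-driven Stokes flow with margins we know of none even when $p=2$.

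One obstruction is that the Stokes model has no evolution theory. The problem on a fixed domain is well posed \cite{JR}, but for the moving surface even the solvability of one regularized implicit time step is a conjecture \cite{Bu}. Moreover, an advancing front may overhang and fold onto the bed, and the classical model does not say how the motion continues.

We prove two results. In the first, the space above the ice is filled with a weightless viscous medium, as in the ``sticky air'' method of geodynamics \cite{Cr}, and this air escapes wherever its pressure would exceed the atmospheric pressure. The ice may overhang, break up and enclose cavities. Theorem~\ref{thm:main} states that global weak solutions exist and that all of them converge to the solution of \eqref{SIA} with $f=0$. The relative viscosity of the air may be fixed or may tend to zero, as long as it is large compared with $\eps^{p/(p-1)}$. No regularity is assumed of the interface or of the limit.

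The second result, Theorem~\ref{thm:graph}, concerns the classical free surface problem as formulated in \cite{Bu}, with the pure power law, no air, and a source of either sign. Here the existence of solutions is an assumption. They converge to the solution of \eqref{SIA} if their physical surface slopes are $o(\eps^{-1/2})$. The formal derivation assumes slopes of order $\eps$.

Both results concern isothermal ice which does not slide, and neither gives a rate of convergence. We do not know whether Theorem~\ref{thm:main} remains true for air which cannot escape.

\section{Setting and main result}\label{sec:setting}

Let $r:=\frac p{p-1}$ and $T\in(0,\infty)$. The data satisfy
\begin{align}\label{data}
z\in W^{1,\infty}(\Omega),\qquad \Psi\in L^\infty(\Omega;\R_{\ge0}),\qquad f\in L^\infty(\Omega_T),
\end{align}
where $\Psi$ is the initial thickness. We choose the ground level so that $1\le z\le Z$ for a constant $Z$, and we always assume $0<\eps\le(1+\|\nabla z\|_\infty)^{-1}$.

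We begin with the limit problem. As in \cite{BDV} we use the thickness $v=u-z$ and set
\[
\beta:=\tfrac{2p}{p-1},\qquad A(v,\xi):=\beta^{1-p}|\xi+\beta v^{\beta-1}\nabla z|^{p-2}(\xi+\beta v^{\beta-1}\nabla z).
\]
Then $A(v,\nabla v^\beta)=v^{p+1}|\nabla u|^{p-2}\nabla u$. Whenever a positive power of $v$ is weakly differentiable, we define $\nabla v$ by the chain rule on $\{v>0\}$ and as zero elsewhere, and we put $\nabla u:=\nabla z+\nabla v$. Melting cannot remove ice which is not there. We therefore call $g$ an \emph{effective source} for $v$ if
\begin{align}\label{source}
f\le g\le f_+\quad\text{and}\quad(g-f)v=0\qquad\text{a.e. in }\Omega_T.
\end{align}
For $f\ge0$ this means $g=f$.

\begin{defin}\label{def:SIA}
Let $v\in L^\infty(\Omega_T;\R_{\ge0})\cap C([0,T];L^2(\Omega))$ with $v^\beta\in L^p(0,T;W^{1,p}(\Omega))$ and $v(0)=\Psi$. We call $u=z+v$ a weak solution of \eqref{SIA} if there is an effective source $g$ for $v$ such that
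\[
\partial_tv-\tfrac1{p+1}\nabla\cdot A(v,\nabla v^\beta)=g
\]
in the sense of distributions on $\Omega_T$.
\end{defin}

We turn to the Stokes problem. It is posed in
\[
G:=\{(x,y)\in\Cy:y>z(x)\},\qquad \Cy:=\Omega\times\R,\qquad G_T:=G\times(0,T).
\]
Let $e$ be the vertical unit vector and $U'\in\R^n$ the horizontal part of $U\in\R^{n+1}$. The symbol $\nabla$ refers to $x$ only, and
\[
\nabla_\eps:=(\eps\nabla,\partial_y),\qquad \dive U:=\nabla_\eps\cdot U,\qquad E_\eps U:=\nabla_\eps U+(\nabla_\eps U)^{\mathsf T}.
\]
For matrices we use the normalization $B:C:=\frac12\sum B_{ij}C_{ij}$ and $|B|^2:=B:B$. For $\xi\in\R^n$ the simple shear $S(\xi):=(\xi,0)\otimes e+e\otimes(\xi,0)$ then has norm $|\xi|$.

The unknowns are the indicator function $\chi$ of the ice, the velocity $U$, and the pressure $P$ relative to the atmosphere. Let $\mu\in[0,1]$ be the viscosity coefficient of the air relative to that of the ice. The equations are
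\begin{align}
&\eps\partial_t\chi+\dive(\chi U)=0,\qquad \chi(0)=\chi_o:=\one_{\{z<y<z+\Psi\}},\label{transport}\\
&\dive(\eps\tau-PI)=\chi e,\qquad U=0\text{ on }\partial G,\label{stokes}\\
&\tau=\big(\chi+\mu(1-\chi)\big)|E_\eps U|^{r-2}E_\eps U,\label{glen}\\
&\chi\dive U=0,\qquad \dive U\le0,\qquad(1-\chi)P\le0,\qquad P\dive U=0.\label{vent}
\end{align}
By \eqref{vent} the ice is incompressible and its pressure may have either sign. The air is incompressible where $P<0$, and it escapes rather than sustain a positive pressure. Horizontal and vertical lengths are measured in units $L$ and $H=\eps L$. If $\gamma_o$ is the specific weight of ice and $A_o$ the rate factor in Glen's law, the units of pressure, viscous stress, velocity and time are $\gamma_oH$, $\eps\gamma_oH$, $U_o:=2A_oH(\eps\gamma_oH)^{p-1}$ and $L/U_o$. No term has been dropped.

Velocities belong to the separable reflexive space
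\[
\V:=\big\{U\in W^{1,r}_{\rm loc}(\Cy;\R^{n+1}):U=0\text{ a.e. outside }G,\ \nabla_\eps U\in L^r(\Cy)\big\}
\]
with norm $\|\nabla_\eps U\|_{L^r}$. The weak form of \eqref{stokes}, with no stress at infinity, is
\begin{align}\label{balance}
\int_G\big[\eps\,\tau:E_\eps\Phi-P\dive\Phi+\chi\,\Phi\cdot e\big]\d x\d y=0\qquad\text{for all }\Phi\in\V.
\end{align}
The last term is integrable if the potential energy $\E(\chi):=\int_G\chi\,y\d x\d y$ is finite, see Lemma~\ref{lem:hardy}.

\begin{defin}\label{def:two}
Let $\mu\in(0,1]$. A weak solution of \eqref{transport}--\eqref{vent} consists of $U\in L^r(0,T;\V)$, $P\in L^p(G_T)$, and $\chi\in C([0,T];L^1(G))$ with values in $\{0,1\}$ and $\sup_t\E(\chi(t))<\infty$. We require that $\chi$, extended by zero, satisfies \eqref{transport} in the sense of distributions on $\Cy\times(0,T)$, that \eqref{vent} holds a.e., and that \eqref{balance} holds for a.e.~$t$ with $\tau$ given by \eqref{glen}.
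\end{defin}

The thickness associated with $\chi_\eps$ is $v_\eps:=\int_z^\infty\chi_\eps\d y$. Our main result is the following.

\begin{theo}\label{thm:main}
Assume \eqref{data} with $f=0$.
\begin{enumerate}
\item[(i)] For every $\eps$ and every $\mu\in(0,1]$ the system \eqref{transport}--\eqref{vent} has a weak solution.
\item[(ii)] Let $\mu_\eps\in(0,1]$ satisfy $\eps^r/\mu_\eps\to0$ as $\eps\to0$, and let $(\chi_\eps,U_\eps,P_\eps)$ be any weak solutions with $\mu=\mu_\eps$. Then \eqref{SIA} has exactly one weak solution $u=z+v$, and with $\sigma:=-(u-y)_+\nabla u$ we have, as $\eps\to0$,
\begin{align}\label{conv}
\left\{\begin{array}{ll}
\chi_\eps\to\one_{\{y<u\}}&\text{in }C([0,T];L^1(G)),\\[3pt]
v_\eps\to v&\text{in }C([0,T];L^2(\Omega)),\\[3pt]
P_\eps\to(u-y)_+,\quad\tau_\eps\to S(\sigma)&\text{in }L^p(G_T),\\[3pt]
\chi_\eps E_\eps U_\eps\to S(|\sigma|^{p-2}\sigma)&\text{in }L^r(G_T).
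\end{array}\right.
\end{align}
\end{enumerate}
\end{theo}

In the classical model there is no air and the surface is a graph.

\begin{defin}\label{def:graph}
A Lipschitz solution of the free surface problem consists of $u_\eps\in W^{1,\infty}(\Omega_T)$ with $u_\eps\ge z$ and $u_\eps(0)=z+\Psi$, together with $U\in L^r(0,T;\V)$ and $P\in L^p(G_T)$. With $\chi:=\one_{\{z<y<u_\eps\}}$, and $\tau$ given by \eqref{glen} for $\mu=0$, we require that $\chi\dive U=0$, that $(1-\chi)P=0$, that \eqref{balance} holds for a.e.~$t$, and that
\begin{align}\label{kinematic}
g_\eps:=\partial_tu_\eps+\big[U'\cdot\nabla u_\eps-\eps^{-1}U\cdot e\big]_{y=u_\eps}
\end{align}
is an effective source for $v_\eps=u_\eps-z$.
\end{defin}

Here \eqref{balance} includes the condition that the surface is free of stress. The values of $U$ above the surface play no role.

\begin{theo}\label{thm:graph}
Assume \eqref{data}. For a sequence $\eps\to0$ let $(u_\eps,U_\eps,P_\eps)$ be Lipschitz solutions of the free surface problem with
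\begin{align}\label{slope}
\eps^{3/2}\|\nabla u_\eps\|_{L^\infty(\Omega_T)}\to0.
\end{align}
Then \eqref{SIA} has exactly one weak solution $u$, and \eqref{conv} holds.
\end{theo}

The energy estimate bounds $\tau_\eps$ in $L^p$ but says nothing about the interface, and the ice may move vertically at a speed of order $1/\eps$. We therefore obtain compactness from the pressure. In Section~\ref{sec:compact} we show that the balance of forces makes $P_\eps$ strongly compact. Its limit satisfies $\partial_yP=-\chi$ and $(1-\chi)P=0$, and this forces the limiting ice to lie below a graph. To identify the flux we test \eqref{balance} with the velocity itself, with horizontal and vertical components interchanged. This gives
\[
\int\chi_\eps U_\eps'\d y\approx\int\chi_\eps P_\eps\,\big((E_\eps U_\eps)e\big)'\d y
\]
in a weak sense, for an arbitrary measurable ice set. The right-hand side is a product of a strongly and a weakly convergent factor. Finally, the nonlinear flow law is recovered by comparing the energy balances before and after the limit, in the manner of Sandier and Serfaty \cite{SS}. Energy methods for thin-layer limits were used in \cite{GO}.

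\section{Preliminaries}

\subsection{Notation}
We write $\|\cdot\|_s$ for the norm of $L^s(\Cy)$. Functions on $G$ are extended by zero, and we often omit the measure in integrals. For a symmetric matrix $B$ we put $B^\sharp:=(Be)'\in\R^n$, so that
\begin{align}\label{shear}
B:S(\xi)=B^\sharp\cdot\xi,\qquad|B|^2=|B^\sharp|^2+|B-S(B^\sharp)|^2.
\end{align}
We fix $\eta\in C_0^\infty(B_1;\R_{\ge0})$ with $\int\eta=1$, where $B_1$ is the unit ball of $\R^n$. We also fix a smooth nonincreasing function $\kappa$ with $\kappa=1$ on $(-\infty,1]$ and $\kappa=0$ on $[2,\infty)$. Constants $c$ are independent of $\eps$ and $\mu$, except in Sections~\ref{sec:stat} and~\ref{sec:exist}.

\subsection{Elementary inequalities}

\begin{lem}\label{lem:alg}
For $\xi_1,\xi_2,b\in\R^n$ and $N:=|\xi_1|+|\xi_2|$ we have
\[
\big(|\xi_1|^{p-2}\xi_1-|\xi_2|^{p-2}\xi_2\big)\cdot(\xi_1-\xi_2-b)\ge
\begin{cases}-cN^{p-2}|b|^2,&p\ge2,\\-c|b|^p,&p<2.\end{cases}
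\]
\end{lem}

\begin{proof}
Let $N>0$. By the usual monotonicity and continuity estimates, the left-hand side is at least $N^{p-2}|\xi_1-\xi_2|(c^{-1}|\xi_1-\xi_2|-c|b|)$. This is negative only if $|\xi_1-\xi_2|\le c^2|b|$. For $p<2$ we also use $N\ge|\xi_1-\xi_2|$.
\end{proof}

\begin{lem}\label{lem:hardy}
For $U\in\V$ and measurable $\rho\colon G\to[0,1]$ we have $\|U/y\|_r\le p\|\partial_yU\|_r$ and
\begin{align}\label{integrable}
\int_G\rho|U|\le\frac c\eps\Big[\|\rho\|_1^{1/p}+\|\rho\|_1^{1/r}\|y\rho\|_1^{1/p}\Big]\|\nabla_\eps U\|_r.
\end{align}
\end{lem}

\begin{proof}
The first estimate is Hardy's inequality. Let $\bar U(y)$ be the mean of $U(\cdot,y)$ over $\Omega$. Then $\|U-\bar U\|_r\le c\|\nabla U\|_r$ and $|\bar U(y)|\le y^{1/p}\|\partial_yU\|_r$ for $y>0$. H\"older's inequality gives \eqref{integrable}.
\end{proof}

\subsection{Auxiliary tools}
We use a translation invariant form of Bogovski\u{\i}'s solution of the divergence equation \cite{Bo}. For $\varphi\in C_0^\infty(\Cy)$ and $R\in(0,\infty)$ let
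\begin{align*}
\B_R^\pm\varphi(x,y)&:=\pm\int_0^\infty\!\!\int_{B_1}\kappa\big(\tfrac\ell R\big)\,\eta(\theta)\,\varphi(x\mp\eps\ell\theta,y\mp\ell)\,(\theta,1)\d\theta\d\ell,\\
\M_R^\pm\varphi(x,y)&:=\int_0^\infty\!\!\int_{B_1}\tfrac1R\big|\kappa'\big(\tfrac\ell R\big)\big|\,\eta(\theta)\,\varphi(x\pm\eps\ell\theta,y\pm\ell)\d\theta\d\ell.
\end{align*}
For $R=\infty$ we replace $\kappa$ by $1$, so that $\M_\infty^\pm=0$. For finite $R$, the operators $\M_R^+$ and $\M_R^-$ are adjoint to each other. They take averages over points at vertical distance between $R$ and $2R$, lying above and below respectively.

\begin{lem}\label{lem:cone}
We have $\dive\B_R^\pm\varphi=\varphi-\M_R^\mp\varphi$. For $s\in(1,\infty)$ there is $c=c(n,s)$ with
\[
\|\nabla_\eps\B_R^\pm\varphi\|_s\le c\|\varphi\|_s,\qquad\|\M_R^\pm\varphi\|_s\le\|\varphi\|_s,\qquad\|\nabla_\eps\M_R^\pm\varphi\|_s\le\tfrac cR\|\varphi\|_s.
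\]
If $\varphi\in C_0^\infty(G)$, then $\B_R^+\varphi$ and $\M_R^-\varphi$ are supported in $G$. In particular, $\B_\infty^+$ extends to a bounded right inverse $L^r(G)\to\V$ of $\dive$.
\end{lem}

\begin{proof}
The identity follows from $\frac{\mathrm d}{\mathrm d\ell}\varphi(x\mp\eps\ell\theta,y\mp\ell)=\mp(\theta,1)\cdot\nabla_\eps\varphi$ and an integration by parts. The statement on supports follows from $\eps\|\nabla z\|_\infty\le1$.

By symmetry it suffices to prove the estimates for the upper sign. In the variables $\xi=(X,y)$ with $X=x/\eps$, the operator $\nabla_\eps$ is the ordinary gradient $D$. The operator $\M_R^+$ is convolution with $R^{-n-1}k(\xi/R)$ for a fixed smooth compactly supported probability density $k$, which gives the last two estimates. The operator $\B_R^+$ is convolution with $\kappa(y/R)K(\xi)$, where
\[
K(\xi)=\one_{\{y>0\}}\,y^{-n-1}\eta(X/y)\,\xi
\]
is smooth on $\R^{n+1}\setminus\{0\}$ and homogeneous of degree $-n$. Thus $DK$ is a multiple of the Dirac mass plus the principal value of a smooth kernel of degree $-n-1$ with mean zero on spheres. Such a kernel and its radial truncations define uniformly bounded operators on $L^s(\R^{n+1})$, see \cite[Chapter II, \S4]{St}. For finite $R$, the kernel $D(\kappa(y/R)K)$ differs from $\one_{\{|\xi|<R\}}DK$ by at most $cR^{-n-1}\one_{\{|\xi|\le3R\}}$. This proves the first estimate on $\R^{n+1}$.

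For periodic $\varphi$ we apply it to $\zeta_N\varphi$, where $\zeta_N(X)$ is a cutoff between $[-N,N]^n$ and $[-N-1,N+1]^n$. On $\{|y|<Y\}$ the value of $\B_R^+\varphi$ depends only on values of $\varphi$ within a horizontal distance independent of $N$. We divide the $s$-th powers by $N^n$ and let first $N\to\infty$ and then $Y\to\infty$.
\end{proof}

A classical argument now gives Korn's inequality with a uniform constant.

\begin{lem}\label{lem:korn}
Let $D=\Cy$, or $D=\{y<s(x)\}$ with $\eps\|\nabla s\|_\infty\le1$. If $U\in W^{1,r}_{\rm loc}(D;\R^{n+1})$ vanishes for $y<1$, then $\|\nabla_\eps U\|_{L^r(D)}\le c(n,p)\|E_\eps U\|_{L^r(D)}$.
\end{lem}

\begin{proof}
For $\varphi\in C_0^\infty(D)$ the field $\Phi=\kappa(-y)\B_\infty^-\varphi$ has compact support in $D$, and $\dive\Phi=\varphi$ for $y>0$. Write $\partial_i$ for the components of $\nabla_\eps$ and $E=E_\eps U$. Since $2\partial_k\partial_jU_i=\partial_jE_{ik}+\partial_kE_{ij}-\partial_iE_{jk}$,
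\[
2\int_D\partial_jU_i\,\varphi=\sum_k\int_D\big[E_{ik}\partial_j\Phi_k+E_{ij}\partial_k\Phi_k-E_{jk}\partial_i\Phi_k\big]\le c\|E\|_{L^r(D)}\|\varphi\|_p.\qedhere
\]
\end{proof}

\subsection{Time continuity and uniqueness}
We will need the energy identity for the limit before its flux has been identified, and before it is known to be bounded. Set $m:=2+\frac1p$.

\begin{lem}\label{lem:chain}
Let $v\ge0$ be weakly continuous from $[0,T]$ to $L^2(\Omega)$, with $v(0)=\Psi$ and $w:=v^m\in L^p(0,T;W^{1,p}(\Omega))$. Assume that $\partial_tv+\nabla\cdot q=g\in L^\infty(\Omega_T)$, where $|q|\le v^{m-1}b$ for some nonnegative $b\in L^r(\Omega_T)$. Then $u=z+v$ belongs to $C([0,T];L^2(\Omega))$, and for all $t\in[0,T]$
\begin{align}\label{chain}
\frac12\int_\Omega\big[u(t)^2-u(0)^2\big]=\iint_{\Omega_t}\big[q\cdot\nabla u+gu\big].
\end{align}
If in addition $q\cdot\nabla u\le0$ a.e., then $u$ is bounded.
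\end{lem}

\begin{proof}
Note that $q\in L^1(\Omega_T)$. Let the index $\delta$ denote mollification in $x$ with kernel $\delta^{-n}\eta(\cdot/\delta)$. We claim that
\begin{align}\label{mollconv}
q_\delta\cdot\nabla u_\delta\to q\cdot\nabla u\quad\text{in }L^1(\Omega_T).
\end{align}
The contribution of $z$ converges since $\nabla z$ is bounded. To treat $v$, fix $(x,t)$ and put
\[
B:=B_\delta(x),\qquad a:=\Big(\fint_Bw\Big)^{1/m},\qquad N:=\Big(\fint_B|\nabla w|^p\Big)^{1/p},\qquad b^*:=\Big(\fint_Bb^r\Big)^{1/r}.
\]
If $a>0$, then $|v-a|\le a^{1-m}|w-a^m|$ and $v^{m-1}\le a^{m-1}+a^{-1}|w-a^m|$. Also $\fint_Bv\le a$. Poincar\'e's inequality gives
\[
|\nabla v_\delta|\le\frac c\delta\fint_B|v-a|\le c\min\Big\{\frac a\delta,\ a^{1-m}N\Big\},\qquad|q_\delta|\le c\Big(a^{m-1}+\frac{\delta N}a\Big)b^*.
\]
Hence $|q_\delta||\nabla v_\delta|\le cNb^*$, which is also true if $a=0$. The majorant converges a.e.\ and in $L^1(\Omega_T)$ to $c|\nabla w|b$. It therefore suffices to prove $q_\delta\cdot\nabla v_\delta\to q\cdot\nabla v$ a.e.

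On $\{v=0\}$ this follows from the majorant, because $\nabla w=0$ a.e.\ there. For $\lambda>0$ write $v=\max\{v,\lambda\}-(\lambda-v)_+$. The first term is a Sobolev function in $x$. At a.e.\ point of $\{v>\lambda\}$ the second vanishes on at least half of $B$ for small $\delta$, so that
\[
\frac1\delta\fint_B(\lambda-v)_+\le\frac{\lambda^{1-m}}\delta\fint_B(\lambda^m-w)_+\le c\lambda^{1-m}\fint_B|\nabla w|\one_{\{v<\lambda\}}\to0.
\]
Thus $\nabla v_\delta\to\nabla v$ a.e.\ on $\{v>0\}$, and \eqref{mollconv} follows.

We multiply $\partial_tu_\delta+\nabla\cdot q_\delta=g_\delta$ by $u_\delta$ and let $\delta\to0$. This gives \eqref{chain} for every $t$. So $\|u(t)\|_{L^2(\Omega)}$ is continuous, and weak continuity improves to strong continuity. Finally, with $k(t):=\|u(0)\|_\infty+t\|g\|_\infty$ we have
\[
\frac12\int_\Omega\big(u_\delta(t)-k(t)\big)_+^2\le\iint_{\Omega_t}(q_\delta\cdot\nabla u_\delta)_+.
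\]
If $q\cdot\nabla u\le0$, the right-hand side tends to zero by \eqref{mollconv}.
\end{proof}

The next lemma serves only to pass from subsequences to the whole family. Its proof is Otto's doubling of the time variable \cite{Ot}.

\begin{lem}\label{lem:unique}
Equation \eqref{SIA} has at most one weak solution in the sense of Definition~\ref{def:SIA}.
\end{lem}

\begin{proof}
Let $H_\delta(s):=\min\{s_+/\delta,1\}$. For $a,k\ge0$ put
\[
\Theta_\delta^\pm(a,k):=\pm\int_{k^{1/\beta}}^aH_\delta\big(\pm(s^\beta-k)\big)\d s.
\]
These functions are convex in $a$ and tend to $(a-k^{1/\beta})_\pm$ as $\delta\to0$. Consider a weak solution with $F:=\frac1{p+1}A(v,\nabla v^\beta)$, and nonnegative $k\in W^{1,p}(\Omega)\cap L^\infty(\Omega)$ and $\zeta\in C_0^\infty(0,T)$. We average the equation over $(t-h,t)$ and test it with $\pm\zeta H_\delta(\pm(v^\beta-k))$. By convexity,
\[
\Theta^\pm_\delta(v(t),k)-\Theta^\pm_\delta(v(t-h),k)\le\pm H_\delta\big(\pm(v^\beta(t)-k)\big)\big(v(t)-v(t-h)\big).
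\]
Letting $h\to0$ we obtain
\[
\iint_{\Omega_T}\Big[-\zeta'\Theta_\delta^\pm(v,k)\pm\zeta F\cdot\nabla H_\delta\big(\pm(v^\beta-k)\big)\Big]\le\pm\iint_{\Omega_T}\zeta gH_\delta\big(\pm(v^\beta-k)\big).
\]

Now take two solutions $v_1(x,t)$ and $v_2(x,s)$, put $w_i:=v_i^\beta$, and let $0\le\zeta\in C_0^\infty((0,T)^2)$. We use the upper sign for $v_1$ with $k=w_2(s)$ and the lower sign for $v_2$ with $k=w_1(t)$. We integrate in the remaining time variable and add. The elliptic terms combine to
\[
\frac1\delta\iiint_{\{0<w_1-w_2<\delta\}}\zeta\,(F_1-F_2)\cdot\nabla(w_1-w_2).
\]
Apply Lemma~\ref{lem:alg} with $\xi_i=\nabla w_i+\beta v_i^{\beta-1}\nabla z$ and $b=\beta(v_1^{\beta-1}-v_2^{\beta-1})\nabla z$. Since $\frac{\beta-1}\beta=\frac{p+1}{2p}$, we have $|b|\le c\delta^{\frac{p+1}{2p}}$ on the domain of integration. So the elliptic term is at least $-c\delta^{1/p}$ if $p\ge2$, and at least $-c\delta^{(p-1)/2}$ if $p<2$. Where $w_1>w_2$, condition \eqref{source} gives $g_1-g_2\le f(t)-f(s)$. In the limit $\delta\to0$ we find
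\[
-\iiint(\partial_t\zeta+\partial_s\zeta)\,\big(v_1(t)-v_2(s)\big)_+\le\iiint\zeta\,|f(t)-f(s)|.
\]
Concentrating $\zeta$ on the diagonal shows that $t\mapsto\int_\Omega(v_1-v_2)_+(t)$ is nonincreasing. Hence $v_1\le v_2$, and by symmetry $v_1=v_2$.
\end{proof}

\section{Compactness results}\label{sec:compact}

The results of this section involve neither time nor the flow law. We fix $M\ge1$, and constants may depend on $n,p,Z$ and $M$.

\begin{defin}
A triple $(\chi,\tau,P)$ is \emph{$\eps$-balanced} if $\chi\colon G\to\{0,1\}$ satisfies $\E(\chi)\le M$, if $\tau\in L^p(G)$ is a symmetric matrix field, if $P\in L^p(G)$ satisfies $(1-\chi)P\le0$, and if \eqref{balance} holds.
\end{defin}

Since $y\ge1$ in $G$, we then have $\|\chi\|_1\le M$. We introduce the weight of the overlying ice, averaged over a cone of directions,
\[
\Pi_R(x,y):=\int_0^\infty\!\!\int_{B_1}\kappa\big(\tfrac\ell R\big)\eta(\theta)\,\chi(x+\eps\ell\theta,y+\ell)\d\theta\d\ell.
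\]
It satisfies $0\le\Pi_R\le2R$ and $\int_\Omega\Pi_R(x,y)\d x\le M$. We also use the slabs $\Sigma_R:=\Omega\times(4R,8R)$ and $\Sigma_R^*:=\Omega\times(2R,8R)$.

\begin{lem}\label{lem:rep}
Let $(\chi,\tau,P)$ be $\eps$-balanced. For $R\in(0,\infty]$ we have
\begin{align}\label{up}
\|P-\M_R^+P-\Pi_R\|_{L^p(G)}\le c\eps\|\tau\|_p,\qquad\|\nabla\M_R^+P\|_{L^p(G)}\le\tfrac cR\|\tau\|_p,
\end{align}
and for $R\in[Z,\infty)$
\begin{align}\label{down}
\|(P-\M_R^-P)_+\|_{L^p(\Sigma_R)}\le c\eps\|\tau\|_{L^p(\Sigma_R^*)},\qquad\|\nabla\M_R^-P\|_{L^p(\Sigma_R)}\le\tfrac cR\|\tau\|_{L^p(\Sigma_R^*)}.
\end{align}
In particular, the choice $R=\infty$ gives
\begin{align}\label{negative}
\|P_-\|_p\le c\eps\|\tau\|_p.
\end{align}
\end{lem}

\begin{proof}
For $\varphi\in C_0^\infty(G)$, the test field $\B_R^+\varphi$ in \eqref{balance} yields
\[
\int_G(P-\M_R^+P-\Pi_R)\varphi=\eps\int_G\tau:E_\eps\B_R^+\varphi.
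\]
For $\psi\in C_0^\infty(G;\R^n)$, the horizontal test field $\Phi=(\M_R^-\psi,0)$ does not see gravity. After division by $\eps$ we get
\[
\int_G\M_R^+P\ \nabla\cdot\psi=\int_G\tau:E_\eps\Phi.
\]
Lemma~\ref{lem:cone} and duality prove \eqref{up}. For \eqref{down} we use $\B_R^-\varphi$ with $0\le\varphi\in C_0^\infty(\Sigma_R)$, and $(\M_R^+\psi,0)$ with $\psi\in C_0^\infty(\Sigma_R;\R^n)$. Both fields are supported in $\Sigma_R^*\subset G$. The first points downwards, so that $\int(P-\M_R^-P)\varphi\le\eps\int\tau:E_\eps\B_R^-\varphi$. The second is treated as before.
\end{proof}

We have no uniform bound for the height reached by the ice. The following decay estimate replaces it. Put $\omega(y):=\min\{y,1/\eps\}$.

\begin{lem}\label{lem:weight}
Let $(\chi,\tau,P)$ be $\eps$-balanced. Then
\begin{align}\label{weight}
\|\omega P\|_p\le c(1+\|\tau\|_p),
\end{align}
and for all $R\ge1$
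\begin{align}\label{equi}
\big\|\big(|P|-2R\one_{\{y<R\}}\big)_+\big\|_p\le c\big(\eps+\tfrac1R\big)(1+\|\tau\|_p).
\end{align}
\end{lem}

\begin{proof}
Put $a_R:=\|P_+\|_{L^p(\Sigma_R)}$ and let $R\ge Z$. For $y\in(4R,8R)$ the mean of $\M_R^-P(\cdot,y)$ over $\Omega$ is at most $\frac cR\int_{\Sigma_R^*}P_+$. By \eqref{down} and Poincar\'e's inequality on $\Omega$,
\begin{align}\label{slab}
a_R\le c\big(\eps+\tfrac1R\big)\|\tau\|_{L^p(\Sigma_R^*)}+cR^{-1/r}\int_{\Sigma_R^*}P_+.
\end{align}
The function $P_+$ vanishes outside the ice, which has measure at most $M$. Hence the last term is at most $c(M/R)^{1/r}(a_{R/2}+a_R)$. Fix $R_o\ge Z$ with $c(M/R_o)^{1/r}\le\frac18$, and put $R_j:=2^jR_o$ and $b_j:=\omega(R_j)a_{R_j}$. Since $\omega(R)(\eps+\frac1R)\le2$ and $\omega(R)\le2\omega(R/2)$,
\[
b_j\le c\|\tau\|_{L^p(\Sigma_{R_j}^*)}+\tfrac14(b_{j-1}+b_j)\qquad\text{for }j\ge1.
\]
The sequence $(b_j)$ belongs to $\ell^p$ because $P\in L^p(G)$. The slabs have bounded overlap, so $\|(b_j)\|_{\ell^p}\le c(b_0+\|\tau\|_p)$.

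By \eqref{up} with $R=\infty$ we have $\int_{\Sigma_{R_o}^*}P_+\le6R_oM+c\|\tau\|_p$. Thus \eqref{slab} gives $b_0\le c(1+\|\tau\|_p)$. Together with \eqref{negative} this proves \eqref{weight} on $\{y>4R_o\}$. On the rest of $G$ we use \eqref{up} with $R=4R_o$, the bound $\Pi_R\le2R$, and
\[
\|\M_R^+P\|_{L^p(G)}\le\|P\|_{L^p(\{y>R\})}.
\]
For general $R\ge1$ the same three facts bound the left-hand side of \eqref{equi} by $2\|P\|_{L^p(\{y>R\})}+c\eps\|\tau\|_p$. So \eqref{equi} follows from \eqref{weight}.
\end{proof}

\begin{theo}\label{thm:compact}
Let $\eps_j\to0$, and let $(\chi_j,\tau_j,P_j)$ be $\eps_j$-balanced with $\sup_j\|\tau_j\|_p<\infty$. Assume that $\int\chi_j\d y\to v\in L^1(\Omega)$ in the sense of distributions, and put $u:=z+v$. Then
\[
P_j\to(u-y)_+\quad\text{in }L^p(G),\qquad\chi_j\to\one_{\{y<u\}}\quad\text{in }L^1(G).
\]
\end{theo}

\begin{proof}
By \eqref{weight}, the sequence $(P_j)$ is bounded in $L^p(G)$ and $\|P_j\|_{L^p(\{y>R\})}\le c(\eps_j+\frac1R)$. For fixed $\delta>0$ the sequence $(\M_\delta^+P_j)$ is bounded in $W^{1,p}(G)$. Indeed, \eqref{up} controls its horizontal derivatives and Lemma~\ref{lem:cone} its vertical derivative. Moreover,
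\[
\|P_j-\M_\delta^+P_j\|_{L^p(G\cap\{y<R\})}\le2\delta R^{1/p}+c\eps_j.
\]
Rellich's theorem now shows that $(P_j)$ is relatively compact in $L^p(G)$.

Consider a subsequence with $P_j\to P$ in $L^p(G)$ and $\chi_j\to\chi$ weakly$^*$ in $L^\infty(G)$. By \eqref{negative} we have $P\ge0$. The condition $(1-\chi_j)P_j\le0$ passes to the limit, so $(1-\chi)P=0$. Testing \eqref{balance} with $\varphi e$ for $\varphi\in C_0^\infty(G)$ gives $\partial_yP=-\chi$. Thus, for a.e.~$x$, the function $P(x,\cdot)$ is Lipschitz, nonnegative and nonincreasing, and it has slope $-1$ wherever it is positive. Therefore $P=(s-y)_+$ and $\chi=\one_{\{y<s\}}$ for some function $s\ge z$.

Indicator functions which converge weakly$^*$ to an indicator function converge in $L^1$ on sets of finite measure. Since $\int_{\{y>R\}}\chi_j\le M/R$, the convergence holds in $L^1(G)$. It follows that $s=u$, so the limit does not depend on the subsequence.
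\end{proof}

The last lemma of this section expresses the horizontal flux through the shear rate inside the ice.

\begin{lem}\label{lem:flux}
Let $(\chi,\tau,P)$ be $\eps$-balanced. For all $U\in\V$ and $\psi\in C^1(\Omega;\R^n)$,
\[
\bigg|\int_G\chi\,U'\cdot\psi-\int_G\chi P\,(E_\eps U)^\sharp\cdot\psi\bigg|\le c\,\eps\,\|\psi\|_{C^1}(1+\|\tau\|_p)\|\nabla_\eps U\|_r.
\]
\end{lem}

\begin{proof}
Assume $\|\psi\|_{C^1}\le1$ and put $\Lambda:=\eps(1+\|\tau\|_p)\|\nabla_\eps U\|_r$. With $\zeta(y):=\kappa(\eps y)$ define
\[
\Phi_1:=\zeta\,\big((U\cdot e)\psi,\ U'\cdot\psi\big),\qquad\Phi_2:=(1-\zeta)|U|\,e.
\]
On the support of $\zeta$ we have $y\le2\omega\le2/\eps$. Hardy's inequality therefore shows that $\Phi_i\in\V$ and $\|\nabla_\eps\Phi_i\|_r\le c\|\nabla_\eps U\|_r$.

On the support of $\Phi_2$ we have $\eps\omega=1$. So \eqref{balance} and \eqref{weight} give $\int_G\chi(1-\zeta)|U|\le c\Lambda$. Testing with $\Phi_1$ gives
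\[
\bigg|\int_G\chi\zeta\,U'\cdot\psi-\int_GP\dive\Phi_1\bigg|\le c\Lambda.
\]
Since $(E_\eps U)^\sharp=\partial_yU'+\eps\nabla(U\cdot e)$, we have
\[
\dive\Phi_1=\zeta\,(E_\eps U)^\sharp\cdot\psi+\eps\zeta\,(U\cdot e)\nabla\cdot\psi+\eps\kappa'(\eps y)\,U'\cdot\psi.
\]
Using $1-\zeta\le\eps\omega$ we obtain
\[
\big|\dive\Phi_1-(E_\eps U)^\sharp\cdot\psi\big|\le c\,\eps\omega\big(|\nabla_\eps U|+|U|/y\big).
\]
By \eqref{weight} and Hardy's inequality, the integral of this error against $|P|$ is at most $c\Lambda$. Finally $|P-\chi P|\le P_-$, so by \eqref{negative} we may replace $P$ by $\chi P$ at the same cost.
\end{proof}

\section{The approximation scheme}

We construct weak solutions by freezing the geometry on short time intervals. In the first two subsections $\eps$ and $\mu>0$ are fixed, and constants may depend on them.

\subsection{The stationary problem}\label{sec:stat}

\begin{lem}\label{lem:stat}
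Let $\chi\colon G\to\{0,1\}$ satisfy $\|\chi\|_1\le\|\chi_o\|_1$ and $\E(\chi)<\infty$. Then there are $U\in\V$ and $P\in L^p(G)$ satisfying \eqref{glen}, \eqref{vent} and \eqref{balance}, with
\[
\|\nabla_\eps U\|_r^r+\|\tau\|_p^p+\|P\|_p^p\le c\,(1+\E(\chi)).
\]
\end{lem}

\begin{proof}
Put $a:=\chi+\mu(1-\chi)$. By Lemmas~\ref{lem:hardy} and~\ref{lem:korn}, the convex functional
\[
U\mapsto\int_G\Big[\frac\eps ra|E_\eps U|^r+\chi U\cdot e\Big]
\]
is continuous and coercive on $\V$. Let $U$ minimize it on the closed convex cone
\[
\mathcal K:=\{\Phi\in\V:\dive\Phi\le0,\ \chi\dive\Phi=0\}.
\]
Its derivative $\mathcal L\Phi:=\int_G[\eps\tau:E_\eps\Phi+\chi\Phi\cdot e]$ is nonnegative on $\mathcal K$, and $\mathcal LU=0$. In particular, $\mathcal L$ vanishes on divergence free fields.

Define $P\in L^p(G)$ by $\int_GP\varphi=\mathcal L(\B_\infty^+\varphi)$ for $\varphi\in L^r(G)$. Since $\Phi-\B_\infty^+\dive\Phi$ is divergence free, \eqref{balance} holds. If $\varphi\le0$ and $\chi\varphi=0$, then $\B_\infty^+\varphi\in\mathcal K$, and hence $(1-\chi)P\le0$. Consequently $P\dive U\ge0$. Its integral is $\mathcal LU=0$, which completes the proof of \eqref{vent}. The estimate follows from $\mathcal LU=0$, Lemma~\ref{lem:korn}, \eqref{integrable} and the definition of $P$.
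\end{proof}

\subsection{Weak solutions of the two-phase problem}\label{sec:exist}

As in the theory of incompressible multifluid flows \cite{NP}, we show by renormalization that the interface stays sharp. A different unilateral coupling of pressure and volume appears in \cite{LiM}. We use the commutator lemma of DiPerna and Lions \cite[Lemma II.1]{DL} in the following form. If $\chi$ is bounded, $U\in L^1(0,T;W^{1,1}_{\rm loc})$, and the index $\delta$ denotes mollification in $(x,y)$, then $\dive(\chi_\delta U)-(\dive(\chi U))_\delta\to0$ in $L^1(0,T;L^1_{\rm loc})$.

\begin{lem}\label{lem:exist}
The system \eqref{transport}--\eqref{vent} has a weak solution.
\end{lem}

\begin{proof}
\emph{Step 1: The scheme.} Let $h=T/N$ with $N\in\mathbb N$, and let $\rho_h$ be a smooth probability density supported in $\{|x|<\eps y<\eps h\}$. Convolution with $\rho_h$ maps $\V$ into itself without increasing the norm. We start from $\chi_h(0)=\chi_o$. On $[kh,(k+1)h)$ we put $\tilde\chi_h:=\chi_h(kh)$, take $(U_h,\tau_h,P_h)$ from Lemma~\ref{lem:stat} applied to $\tilde\chi_h$, and set $V_h:=\rho_h*U_h$. This field is smooth and globally Lipschitz, vanishes outside $G$, and has $\dive V_h\le0$. We continue $\chi_h$ by solving $\eps\partial_t\chi_h+V_h\cdot\nabla_\eps\chi_h=0$. Then $\chi_h(t)$ is the indicator function of a bounded subset of $G$, and
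\begin{align}\label{scheme}
\eps\partial_t\chi_h+\dive(\chi_hV_h)=\chi_h\dive V_h\le0.
\end{align}
In particular $\|\chi_h(t)\|_1\le\|\chi_o\|_1$. With $\Lambda(t):=1+\sup_{s\le t}\E(\chi_h(s))$, Lemma~\ref{lem:stat} and \eqref{integrable} give
\[
\frac{\mathrm d}{\mathrm dt}\E(\chi_h)\le\frac1\eps\int_G\chi_h|V_h|\le c\Lambda^{1/p}\Lambda^{1/r}=c\Lambda.
\]
By Gronwall's lemma, $\E(\chi_h)$, $\|\nabla_\eps U_h\|_r$, $\|\tau_h\|_p$ and $\|P_h\|_p$ are bounded uniformly in $h$ and $t$.

Along a subsequence $h\to0$, the fields $U_h$ and $V_h$ converge weakly in $L^r(0,T;\V)$ to the same limit $U$, and $(\tau_h,P_h)\rightharpoonup(\tau,P)$ in $L^p(G_T)$. We may also assume that
\[
\chi_h\dive V_h\rightharpoonup d_1\le0,\qquad(1-\chi_h)\dive V_h\rightharpoonup d_2\le0\qquad\text{in }L^r(G_T),
\]
where $d_1+d_2=\dive U$. By \eqref{scheme}, the functions $t\mapsto\int\chi_h(t)\varphi$ are uniformly Lipschitz for each $\varphi\in C_0^\infty(\Cy)$. So we may assume that, for every $t$, both $\chi_h(t)$ and $\tilde\chi_h(t)$ converge weakly$^*$ to $\chi(t)$. The limit is weakly$^*$ continuous, takes values in $[0,1]$, and has bounded energy. On every bounded slab $\Sigma\subset\Cy$, Rellich's theorem and dominated convergence give $\chi_h\to\chi$ in $L^p(0,T;(W^{1,r}(\Sigma))')$. Hence $\chi_hV_h\to\chi U$ in distributions, and
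\[
\eps\partial_t\chi+\dive(\chi U)=d_1.
\]

\emph{Step 2: The interface is sharp.} We mollify this equation and apply the commutator lemma. For $b:=\chi(1-\chi)$ we find
\[
\eps\partial_tb+\dive(bU)=(1-2\chi)d_1+\chi^2\dive U=(1-\chi)^2d_1+\chi^2d_2\le0.
\]
The mollified functions are absolutely continuous in time and converge to $\chi(t)$ in $L^1_{\rm loc}$ for every $t$. So the inequality holds in integrated form on every interval $[0,t]$. Since $b(0)=0$, testing with $\kappa(y/R)$ gives
\[
\eps\int_Gb(t)\,\kappa\big(\tfrac yR\big)\le\frac cR\iint_{G_T}\chi|U|.
\]
By \eqref{integrable} the right-hand side tends to zero as $R\to\infty$. Thus $\chi(t)$ is an indicator function for every $t$. As in the proof of Theorem~\ref{thm:compact}, it follows that $\chi\in C([0,T];L^1(G))$ and that $\chi_h(t),\tilde\chi_h(t)\to\chi(t)$ in $L^1(G)$.

Passing to the limit in $\tilde\chi_h\dive U_h=0$ we get $d_1=\chi\dive U=0$, which proves \eqref{transport}. We also obtain \eqref{balance} for a.e.~$t$, as well as $\dive U\le0$ and $(1-\chi)P\le0$. In particular $P\dive U\ge0$.

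\emph{Step 3: The flow law.} Put $a_h:=\tilde\chi_h+\mu(1-\tilde\chi_h)$ and $a:=\chi+\mu(1-\chi)$. Testing the stationary problems with $U_h$ gives
\[
\iint_{G_T}\Big[\tfrac1r\big|a_h^{1/r}E_\eps U_h\big|^r+\tfrac1p\big|a_h^{-1/r}\tau_h\big|^p\Big]=\iint_{G_T}\tau_h:E_\eps U_h=-\frac1\eps\iint_{G_T}\tilde\chi_hU_h\cdot e.
\]
By \eqref{integrable} with $\rho=|\tilde\chi_h-\chi|$, the right-hand side converges to $-\frac1\eps\iint\chi U\cdot e$. Lower semicontinuity and \eqref{balance} with $\Phi=U(t)$ yield
\[
\iint_{G_T}\Big[\tfrac1r\big|a^{1/r}E_\eps U\big|^r+\tfrac1p\big|a^{-1/r}\tau\big|^p-\tau:E_\eps U\Big]+\frac1\eps\iint_{G_T}P\dive U\le0.
\]
Both integrands are nonnegative, so both vanish. This completes the proof of \eqref{vent}, and equality in Young's inequality is \eqref{glen}.
\end{proof}

\subsection{Properties of the solutions}

The next lemma contains all that we shall use about either model.

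\begin{lem}\label{lem:prop}
Consider a family as in Theorem~\ref{thm:main}\,(ii), with $g_\eps:=0$, or as in Theorem~\ref{thm:graph}. For all $t\in[0,T]$ and $\varphi\in C^\infty(\Omega)$,
\begin{align}
\int_\Omega(v_\eps(t)-\Psi)\varphi&=\iint_{G_t}\chi_\eps U_\eps'\cdot\nabla\varphi+\iint_{\Omega_t}g_\eps\varphi,\label{mass}\\
\E(\chi_\eps(t))+\iint_{G_t}\tau_\eps:E_\eps U_\eps&=\E(\chi_o)+\iint_{\Omega_t}g_\eps(z+v_\eps)\le M,\label{energy}
\end{align}
where $M$ depends only on the data. The triple $(\chi_\eps,\tau_\eps,P_\eps)(t)$ is $\eps$-balanced for a.e.~$t$. After a modification of $U_\eps$ above the surface in the second case,
\begin{align}\label{smallgrad}
\eps\|\nabla_\eps U_\eps\|_{L^r(G_T)}\to0.
\end{align}
\end{lem}

\begin{proof}
In both cases \eqref{balance} with $\Phi=U_\eps(t)$ gives $\int\chi_\eps U_\eps\cdot e=-\eps\int\tau_\eps:E_\eps U_\eps$. In the first case we test \eqref{transport} with $\varphi(x)\kappa(y/R)$ and with $y\kappa(y/R)$, and let $R\to\infty$. This is allowed since $\chi_\eps U_\eps\in L^1(G_T)$. In the second case, the divergence theorem and \eqref{kinematic} give
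\[
\int_G\chi_\eps U_\eps\cdot\nabla_\eps\phi=\eps\int_\Omega\phi(x,u_\eps)(\partial_tu_\eps-g_\eps)\d x
\]
for smooth $\phi$ on $\Cy$, and we choose $\phi=\varphi(x)$ and $\phi=y$. This proves the identities in \eqref{mass} and \eqref{energy}. The bound by $M$ follows from $|g_\eps|\le\|f\|_\infty$ and \eqref{mass} with $\varphi=1$. So the triples are balanced.

In the first case, Lemma~\ref{lem:korn} and \eqref{energy} give $\|\nabla_\eps U_\eps\|_{L^r(G_T)}\le c\mu_\eps^{-1/r}$, which implies \eqref{smallgrad}. In the second case we redefine $U_\eps(x,y):=U_\eps(x,2u_\eps-y)$ for $y>u_\eps$, and put
\[
N:=\max\{1,\eps\|\nabla u_\eps\|_\infty\},\qquad\hat\eps:=\eps/N,\qquad\hat U:=(U_\eps'/N,\ U_\eps\cdot e).
\]
The entries of $E_{\hat\eps}\hat U$ and $\nabla_{\hat\eps}\hat U$ are those of $E_\eps U_\eps$ and $\nabla_\eps U_\eps$, divided by $1$, $N$ or $N^2$. Since $\hat\eps\|\nabla u_\eps\|_\infty\le1$, the reflection and Lemma~\ref{lem:korn} with parameter $\hat\eps$ give, for a.e.~$t$,
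\[
\|\nabla_\eps U_\eps\|_r\le N^2\|\nabla_{\hat\eps}\hat U\|_r\le cN^2\|\nabla_{\hat\eps}\hat U\|_{L^r(\{y<u_\eps\})}\le cN^2\|\chi_\eps E_\eps U_\eps\|_r.
\]
By \eqref{slope} we have $\eps N^2\to0$, and \eqref{smallgrad} follows from \eqref{energy}.
\end{proof}

\section{Proof of the main result}

We consider a sequence $\eps\to0$ of solutions as in Lemma~\ref{lem:prop} and do not relabel subsequences. Put $\Gamma_\eps:=\chi_\eps E_\eps U_\eps$. Since $\mu\le1$, the flow law gives
\begin{align}\label{pointwise}
|\Gamma_\eps|^r\le\tau_\eps:E_\eps U_\eps,\qquad|\tau_\eps|^p\le\tau_\eps:E_\eps U_\eps.
\end{align}
A column of ice has least energy when it rests on the bed. Hence
\begin{align}\label{bathtub}
\E(\chi_\eps(t))\ge\frac12\int_\Omega\big[(z+v_\eps(t))^2-z^2\big],
\end{align}
with equality for $t=0$. By \eqref{energy}, the functions $v_\eps(t)$ are therefore bounded in $L^2(\Omega)$, and we may assume that
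\[
\tau_\eps\rightharpoonup\tau\ \text{in }L^p(G_T),\qquad\Gamma_\eps\rightharpoonup\Gamma\ \text{in }L^r(G_T),\qquad g_\eps\overset*\rightharpoonup g\ \text{in }L^\infty(\Omega_T).
\]
We first prove strong convergence of the shape and the pressure.

\begin{lem}\label{lem:strong}
There are a subsequence and a weakly continuous $v\colon[0,T]\to L^2(\Omega)$, with $v\ge0$ and $v(0)=\Psi$, such that $v_\eps(t_\eps)\rightharpoonup v(t)$ in $L^2(\Omega)$ whenever $t_\eps\to t$. With $u:=z+v$ and $\chi:=\one_{\{y<u\}}$,
\[
P_\eps\to(u-y)_+\quad\text{in }L^p(G_T),\qquad\chi_\eps\to\chi\quad\text{in }L^1(G_T).
\]
Moreover, $g$ is an effective source for $v$, and
\begin{align}\label{limitmass}
\partial_tv+\nabla\cdot q=g,\qquad q:=\int_z^u(u-y)\,\Gamma^\sharp\d y.
\end{align}
\end{lem}

\begin{proof}
Let $\varphi\in C^\infty(\Omega)$. By \eqref{mass}, Lemma~\ref{lem:flux} and \eqref{smallgrad},
\begin{align}\label{approxmass}
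\int_\Omega(v_\eps(t)-\Psi)\varphi=\iint_{G_t}P_\eps\Gamma_\eps^\sharp\cdot\nabla\varphi+\iint_{\Omega_t}g_\eps\varphi+o(1)
\end{align}
uniformly in $t$. For $t_1<t_2$ and $R\ge1$, estimate \eqref{equi} gives
\[
\|P_\eps\|_{L^p(G\times(t_1,t_2))}\le2R^{1+1/p}(t_2-t_1)^{1/p}+c\big(\eps+\tfrac1R\big).
\]
It follows that
\[
\lim_{\delta\to0}\,\limsup_{\eps\to0}\,\sup_{|t_1-t_2|\le\delta}\bigg|\int_\Omega\big(v_\eps(t_2)-v_\eps(t_1)\big)\varphi\bigg|=0.
\]
We choose a subsequence such that $v_\eps(t)$ converges weakly at all rational times. The last display and the $L^2$-bound then give the first assertion.

Next put
\[
d_\eps(t):=\min\big\{1,\ \|P_\eps(t)-(u(t)-y)_+\|_{L^p(G)}+\|\chi_\eps(t)-\chi(t)\|_{L^1(G)}\big\}.
\]
For every $\Lambda>0$, Theorem~\ref{thm:compact} shows that $d_\eps(t)\one_{\{\|\tau_\eps(t)\|_p\le\Lambda\}}\to0$ for a.e.~$t$. The set of times with $\|\tau_\eps(t)\|_p>\Lambda$ has measure at most $M\Lambda^{-p}$. Hence $d_\eps\to0$ in $L^1(0,T)$. Therefore $\chi_\eps\to\chi$ in $L^1(G_T)$, and $P_\eps\to(u-y)_+$ in measure. By \eqref{equi} the sequence $(|P_\eps|^p)$ is uniformly integrable and tight on $G_T$, so Vitali's theorem gives convergence in $L^p(G_T)$.

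In particular $v_\eps\to v$ in $L^1(\Omega_T)$, and \eqref{source} passes to the limit. Letting $\eps\to0$ in \eqref{approxmass} gives \eqref{limitmass}.
\end{proof}

The horizontal balance of forces determines the shear stress and gives the spatial regularity of the limit.

\begin{lem}\label{lem:stress}
We have $v^m\in L^p(0,T;W^{1,p}(\Omega))$ and $\tau^\sharp=\sigma:=-(u-y)_+\nabla u$.
\end{lem}

\begin{proof}
Let $\psi\in C_0^\infty(G_T;\R^n)$ and $\tilde\psi(x,y,t):=\int_{-\infty}^y\psi(x,s,t)\d s$. We test \eqref{balance} with $\eps^{-1}\kappa(y/R)(\tilde\psi,0)$, integrate in time, and let $\eps\to0$. By \eqref{shear} this gives
\[
\iint_{G_T}\tau^\sharp\cdot\partial_y\big(\kappa(\tfrac yR)\tilde\psi\big)=\iint_{G_T}(u-y)_+\,\kappa(\tfrac yR)\,\nabla\cdot\tilde\psi.
\]
As $R\to\infty$, the term containing $\kappa'$ is $O(R^{-1/p})$. On the right we use $(u-y)_+\in L^1(G_T)$ and then integrate by parts in $y$. For $W:=\frac12(u-y)_+^2$ we obtain $\nabla W=-\tau^\sharp$ in $G_T$. Also $\partial_yW=-(u-y)_+\in L^p(G_T)$. The bi-Lipschitz substitution $y=z(x)+\lambda$ now shows that
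\begin{align}\label{levels}
\tfrac12\nabla(v-\lambda)_+^2=-\tau^\sharp(x,z+\lambda,t)-(v-\lambda)_+\nabla z\in L^p(\Omega_T)
\end{align}
for a.e.~$\lambda>0$. Since $v(t)$ is bounded in $L^2(\Omega)$, we have $(v-\lambda)_+^2\in L^p(0,T;W^{1,p}(\Omega))$ for these $\lambda$.

For $\lambda'>\lambda$, the function $(v-\lambda')_+$ is a Lipschitz function of $(v-\lambda)_+^2$. So it belongs to the same space for every $\lambda'>0$. This defines $\nabla v$ on $\{v>0\}$, and \eqref{levels} becomes $\tau^\sharp=-(u-y)_+\nabla u$. Integrating in $y$ we find
\[
\frac1{p+1}\iint_{\Omega_T}v^{p+1}\big(1+|\nabla u|^p\big)=\iint_{G_T}\big[(u-y)_+^p+|\tau^\sharp|^p\big]<\infty.
\]
As $(m-1)p=p+1$, it follows that $v^{m-1}\nabla v\in L^p(\Omega_T)$. Hence the gradients of the truncations $\min\{k,\max\{v,\frac1k\}\}^m$ are bounded in $L^p(\Omega_T)$ uniformly in $k\ge1$. At each time these truncations are at most $(2M)^m$ on half of $\Omega$. Poincar\'e's inequality and the limit $k\to\infty$ give $v^m\in L^p(0,T;W^{1,p}(\Omega))$.
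\end{proof}

We can now pass to the limit in the flow law.

\begin{lem}\label{lem:law}
We have $\tau_\eps\to S(\sigma)$ in $L^p(G_T)$ and $\Gamma_\eps\to S(|\sigma|^{p-2}\sigma)$ in $L^r(G_T)$. The function $u$ is a weak solution of \eqref{SIA}.
\end{lem}

\begin{proof}
By H\"older's inequality, $|q|\le v^{m-1}(\int|\Gamma^\sharp|^r\d y)^{1/r}$. So Lemma~\ref{lem:chain} applies. We use \eqref{energy}, \eqref{bathtub}, the weak convergence of $v_\eps(T)$, and then \eqref{chain}, to obtain
\begin{align*}
\limsup_{\eps\to0}\iint_{G_T}\tau_\eps:E_\eps U_\eps&\le\frac12\int_\Omega\big[u(0)^2-u(T)^2\big]+\iint_{\Omega_T}gu\\
&=-\iint_{\Omega_T}q\cdot\nabla u=\iint_{G_T}\tau^\sharp\cdot\Gamma^\sharp.
\end{align*}
The last step uses \eqref{limitmass} and Lemma~\ref{lem:stress}. On the other hand, Young's inequality, \eqref{shear}, lower semicontinuity and \eqref{pointwise} give
\begin{align*}
\iint_{G_T}\tau^\sharp\cdot\Gamma^\sharp&\le\iint_{G_T}\big[\tfrac1p|\tau^\sharp|^p+\tfrac1r|\Gamma^\sharp|^r\big]\le\iint_{G_T}\big[\tfrac1p|\tau|^p+\tfrac1r|\Gamma|^r\big]\\
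&\le\liminf_{\eps\to0}\iint_{G_T}\big[\tfrac1p|\tau_\eps|^p+\tfrac1r|\Gamma_\eps|^r\big]\le\liminf_{\eps\to0}\iint_{G_T}\tau_\eps:E_\eps U_\eps.
\end{align*}
So equality holds throughout. The first equality gives $\Gamma^\sharp=|\sigma|^{p-2}\sigma$. The second gives $\tau=S(\sigma)$ and $\Gamma=S(\Gamma^\sharp)$. The remaining ones show that the norms of $\tau_\eps$ and $\Gamma_\eps$ converge to the norms of their weak limits. By uniform convexity the convergence is strong.

Inserting $\Gamma^\sharp$ into \eqref{limitmass} yields
\[
q=-|\nabla u|^{p-2}\nabla u\int_z^u(u-y)^p\d y=-\tfrac1{p+1}v^{p+1}|\nabla u|^{p-2}\nabla u.
\]
Thus $q\cdot\nabla u\le0$. By Lemma~\ref{lem:chain}, $v$ is bounded and belongs to $C([0,T];L^2(\Omega))$. Since $\beta>m$, we conclude that $v^\beta\in L^p(0,T;W^{1,p}(\Omega))$ and $q=-\frac1{p+1}A(v,\nabla v^\beta)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:graph}]
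Theorem~\ref{thm:main}\,(i) is Lemma~\ref{lem:exist}. By Lemmas~\ref{lem:strong} and~\ref{lem:law}, every sequence $\eps\to0$ has a subsequence along which the last two lines of \eqref{conv} hold, with a weak solution $u$ of \eqref{SIA}. We show that the first two lines hold along the same subsequence.

Let $t_\eps\to t$ in $[0,T]$. By \eqref{energy}, \eqref{pointwise} and the strong convergence of $\tau_\eps$,
\[
\limsup_{\eps\to0}\E(\chi_\eps(t_\eps))\le\E(\chi_o)+\iint_{\Omega_t}gu-\iint_{G_t}|\sigma|^p=\E(\chi(t)).
\]
The equality is \eqref{chain}, because $\int|\sigma|^p\d y=-q\cdot\nabla u$. Put $\ell_\eps(x):=\int_z^\infty|\chi_\eps(t_\eps)-\chi(t)|\d y$. The integral of $|y-u|$ over a subset of $\R$ of measure $\ell$ is at least $\ell^2/4$. Moreover, $(\chi_\eps(t_\eps)-\chi(t))(y-u(t))\ge0$ in $G$. Hence
\begin{align*}
\frac14\int_\Omega\ell_\eps^2&\le\int_G\big(\chi_\eps(t_\eps)-\chi(t)\big)\big(y-u(t)\big)\\
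&=\E(\chi_\eps(t_\eps))-\E(\chi(t))-\int_\Omega\big(v_\eps(t_\eps)-v(t)\big)u(t).
\end{align*}
The last integral tends to zero by Lemma~\ref{lem:strong}, so $\ell_\eps\to0$ in $L^2(\Omega)$. This gives $\chi_\eps(t_\eps)\to\chi(t)$ in $L^1(G)$ and $v_\eps(t_\eps)\to v(t)$ in $L^2(\Omega)$. Since the times $t_\eps$ were arbitrary and $v\in C([0,T];L^2(\Omega))$, both convergences are uniform in time.

By Lemma~\ref{lem:unique}, $u$ is the only weak solution of \eqref{SIA}. The limit is therefore independent of the subsequence, and \eqref{conv} holds for the whole family.
\end{proof}

\end{document}
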